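\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kt}[1]{\left|#1\right\rangle}
\newcommand{\br}[1]{\left\langle#1\right|}
\newcommand{\Bs}{\mathbf{B}\cdot\boldsymbol{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Complete Reconstruction of a Spin-Orbit Coupled Lattice from Spin-Injection Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topology of an energy band resides in the phases of its wavefunctions~\cite{hasan}, whereas spectroscopy records intensities. Here we show that spin-injection spectroscopy of a Fermi gas~\cite{cheuk} can recover these phases without a tight-binding model. For any finite set of lattice wavevectors, in any dimension, finitely many frequency moments of the spectra, recorded as a function of two-photon detuning, determine almost every spin-dependent lattice up to a translation. They thereby fix the Bloch states, Berry curvature and Chern numbers of all bands. Symmetric lattices can be exceptions: the two-dimensional Raman lattice~\cite{sun} has a partner with the same spectra and spin textures but opposite Chern numbers. Radiofrequency dressing removes this ambiguity. It leads to an explicit, stable inversion for a class of lattices that includes the Raman lattice, and it does not require individual bands to be resolved.
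\end{abstract}
\maketitle

Laser fields that couple the spin of an atom to its motion~\cite{lin} can produce spinful lattices~\cite{jimenez,cheuk}, lattices of magnetic flux~\cite{cooper} and bands with nonzero Chern number~\cite{wu,sun}. In the rotating frame, and in units where the kinetic energy is $p^2$, a two-level atom in such a lattice has the Hamiltonian
\begin{equation}
\mathcal{H}=p^2+V_0+\sum_{K\in S}V_K e^{iK\cdot r}+\Bs .
\label{eqH}
\end{equation}
Here $S$ is a set of $M$ nonzero wavevectors, $V_0$ is the mean potential, and the $V_K=V_{-K}^\dagger$ are nonzero $2\times2$ matrices. The uniform field $\mathbf{B}$ is under experimental control: $B_z=\delta/2$ is set by the two-photon detuning, and $B_x$, $B_y$ by a radiofrequency (RF) dressing field. Translating the lattice by $a$ multiplies $V_K$ by $e^{iK\cdot a}$ and leaves the geometry of the bands unchanged. For incommensurate wavevectors we count limits of translations (phason shifts) as translations too.

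Cheuk \emph{et al.} introduced spin-injection spectroscopy to study such systems~\cite{cheuk}, and the method has since been applied to two-dimensional spin-orbit coupling~\cite{huang,meng}. It gives the band energies and the weight of each plane wave in each Bloch state. With RF pulses before imaging it also gives the spin direction of each plane wave, and it was proposed that band topology could be measured in this way. An RF pulse, however, only interferes components of equal momentum. The phases between different momenta, on which the Berry curvature depends, are not observed.

Later methods obtain phase information from additional knowledge of the system. Bloch-state tomography~\cite{hauke,flaschner,yi,guillot} and photoemission measurements of quantum geometry~\cite{kang,kim} rest on a description by a few orbitals or bands. Huang and Fang recently constructed a topologically equivalent band projector from matrix-valued intensities~\cite{huangfang}. This requires topologically trivial probe states whose overlap with the band never loses rank, and the local geometry obtained is that seen by the probes. For continuum Hamiltonians, inverse spectral theory~\cite{ert} has reconstructed special families of scalar potentials from their band energies, up to translation and inversion~\cite{veliev}.

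In this work, we prove that spin-injection spectra determine the Hamiltonian~(\ref{eqH}) itself, for every choice of $S$ and almost every choice of coefficients. No orbitals are assumed, $S$ need not be known in advance, and no inversion ambiguity remains. We then show that an important symmetric lattice is an exception, and how RF dressing makes it accessible. The results are theoretical, and the proofs are given in the Supplemental Materials.

The observable is the matrix spectral function
\begin{equation}
A(k,\omega)=\br{k}\delta(\omega+k^2-\mathcal{H})\kt{k}.
\end{equation}
In a periodic lattice it equals $\sum_n u_n(k)u_n(k)^\dagger\,\delta(\omega+k^2-E_n)$, where the spinor $u_n(k)$ is the amplitude of the plane wave $k$ in band $n$. For resolved bands, $A$ thus consists of exactly the energies, weights and spin directions described above. It can also be measured without resolving them. One prepares the two reservoir states in a superposition $\xi$ and drives both injection transitions, phase-locked to the Raman beat note. The transfer rate out of momentum $k$ is then proportional to $\xi^\dagger A\xi$. We use only the moments
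\begin{equation}
\mu_m(k,\mathbf{B})=\int d\omega\,\omega^m A(k,\omega)=\br{k}(\mathcal{H}-k^2)^m\kt{k}.
\end{equation}
These are polynomials in $k$ and $\mathbf{B}$, so their values on any open region fix them everywhere. Our main result is the following.

(I) \emph{For every finite $S$ there are an integer $m_S$ and a closed set of coefficients $\{V_K\}$ of measure zero, such that every lattice outside this set has the following property. Suppose that a second lattice, with any finite set of wavevectors, has the same moments $\mu_m$ for $m\le m_S$, for $k$ in an open region and $\delta$ in an interval, with the RF dressing off. Then it is a translate of the first.}

The mechanism is simple to describe. Each moment is a sum over closed walks in momentum space. Walks of two steps give every $V_K$ up to a phase, and what remains unknown is the total phase around each longer loop. A loop interferes with its reverse, so for a scalar wave only the cosine of this phase appears. With spin, the Doppler shift and the detuning can bring two sites of a loop into resonance in opposite spin states. The loop and its reverse then contribute linearly independent matrices $T$ and $T^\dagger$, which give the sine as well. The resonances need not be reached in the laboratory, because their residues are encoded in the polynomials $\mu_m$.

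Several ingredients of this argument have precedents. Multiple scattering has long been used to find structure-factor phases in crystallography~\cite{lipscomb,koch,guo}, and products of Fourier coefficients around loops are standard spectral invariants~\cite{veliev,saburova}. Moments of the spectral function have been studied for atoms in disordered light fields~\cite{trappe}, where RF injection also measures $A$~\cite{volchkov}. Spectral moments in an applied Zeeman field have recently been used to learn spin Hamiltonians~\cite{paul}. What is new here is the use of spin resonances to isolate loops of any length, and the uniqueness theorem that follows.

Lattices built in the laboratory are often highly symmetric, and may then lie in the exceptional set. Consider the Raman lattice
\begin{align}
V(x,y)={}&U(\cos^2x+\cos^2y)+\Omega_1\sin x\cos y\,\sigma_x\nonumber\\
&+\Omega_2\cos x\sin y\,\sigma_y .
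\label{eqRaman}
\end{align}
For $|\Omega_1|=|\Omega_2|$, its lowest band has Chern number $\pm1$ over a range of detunings~\cite{sun}.

(II) \emph{Without RF dressing, the lattices~(\ref{eqRaman}) with couplings $(\Omega_1,\Omega_2)$ and $(-\Omega_1,\Omega_2)$ have the same $A(k,\omega)$ at every detuning. Band-resolved injection from either bare reservoir state gives the same time-of-flight images for both, whatever spin rotation precedes imaging. Their Berry curvatures, and hence their Chern numbers, are opposite.}

Spin analysis by RF pulses therefore does not in general determine the Chern number. The two spin states occupy different momenta in this lattice, which is why its two-band tomography required a momentum-transferring Raman pulse~\cite{yi}.

The situation changes when the RF field dresses the atoms during injection, as it does in the Raman/RF lattice of Ref.~\cite{cheuk}. We call a relation $K_1+K_2+K_3=0$ among wavevectors in $S$ a triangle, with repetitions allowed. A triangle is \emph{dark} if $V_{K_1}$, $V_{K_2}$ and $V_{K_3}$ are all multiples of one orthogonal projector, which may be the identity. Otherwise it is \emph{bright}.

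(III) \emph{Suppose that every integer relation among the wavevectors in $S$ is a sum of bright triangles and trivial relations $K+(-K)=0$. Then the moments with $m\le4M+2$, for $k$ and $\mathbf{B}$ in open regions, determine the lattice up to a translation, among all lattices with finitely many wavevectors. If $S$ is known, finitely many settings suffice. For small $\epsilon$, errors of size $\epsilon$ in the moments then cause a uniform error of at most $c\epsilon$ in the reconstructed potential, where $c$ depends on the lattice and the settings.}

No lattice satisfying this hypothesis is exceptional. The hypothesis holds for the Raman/RF lattice, for the square optical flux lattice~\cite{cooper}, and for Eq.~(\ref{eqRaman}). The brightness condition is sharp for a lattice made of one non-collinear triangle. If that triangle is dark, the lattice and its spatial inverse have the same spectra for all $\mathbf{B}$, although they are translates only when the triangle phase is $0$ or $\pi$.

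When the form of the lattice is known, far fewer moments can suffice. For Eq.~(\ref{eqRaman}) we find the exact sum rule
\begin{equation}
\frac{\partial^3}{\partial k_x\,\partial k_y\,\partial B_x}\,\tfrac12\tr(\sigma_y\mu_5)=12\,\Omega_1\Omega_2 .
\label{eqSum}
\end{equation}
It holds at any lattice depth and detuning, and its sign distinguishes the two lattices in (II).

Finite frequency resolution does not limit the method. Convolution with a known line shape that has finite moments, such as that of a Gaussian pulse, mixes the $\mu_m$ in a triangular way that can be undone exactly. The error bound also controls the topology. If a group of reconstructed bands is separated from the others by a direct gap larger than $2c\epsilon$, its Chern number is that of the true lattice. High moments are, however, sensitive to noise in the wings of the spectrum, and we have not estimated the atom numbers that a given lattice would require. We also assume linear response, a homogeneous system and negligible interactions.

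In summary, spin-injection spectra recorded as a function of detuning determine almost every spin-orbit coupled lattice, including the Bloch phases that the spectra do not display. RF dressing extends this to symmetric lattices whose Chern number is otherwise hidden. It remains open to classify all exceptional lattices when the relations among the wavevectors are not generated by bright triangles. The same moments could also be used to calibrate optical quasicrystals, to which results (I) and (III) apply without change.

\clearpage
\section{Supplemental Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Walk expansion of the spectral moments}

Let $\Gamma$ be the set of integer combinations of the vectors in $S$. On the plane waves $k+G$ with $G\in\Gamma$, the operator $\mathcal{H}-k^2$ has diagonal blocks
\begin{equation}
\Lambda_G=\Delta_G+|G|^2+V_0+\Bs,\qquad \Delta_G=2k\cdot G,
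\end{equation}
and it takes site $G$ to site $G+K$ with amplitude $V_K$. A loop of length $j$ is a sequence of sites $0=G_0,G_1,\dots,G_j=0$ with steps $K_i=G_i-G_{i-1}\in S$. Expanding the $m$th power gives $\mu_m=\sum_j\mu_m^{(j)}$, where
\begin{equation}
\mu_m^{(j)}=\sum\Lambda_{G_j}^{\nu_j}V_{K_j}\cdots\Lambda_{G_1}^{\nu_1}V_{K_1}\Lambda_{G_0}^{\nu_0}.
\label{eqWalk}
\end{equation}
The sum runs over loops of length $j$ and integers $\nu_i\ge0$ with $\sum_i\nu_i=m-j$.

The polynomial $\mu_m^{(j)}$ has degree at most $m-j$ in $(k,\mathbf{B})$. Its part of degree $m-j$ is obtained by replacing $\Lambda_G$ with $\Delta_G+\Bs$. This part is the coefficient of $z^{-m-1}$ in the large-$z$ expansion of
\begin{equation}
F_j=\sum_{\text{loops}}D_0V_{K_j}D_{G_{j-1}}\cdots D_{G_1}V_{K_1}D_0 ,
\end{equation}
where $D_G=(z-\Delta_G-\Bs)^{-1}$. Write $\mathbf{B}=\beta\mathbf{n}$ with $|\mathbf{n}|=1$. Let $\kt{\pm}$ be the spin states along $\mathbf{n}$ and $P_\pm$ their projectors. Then
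\begin{equation}
D_G=\frac{P_+}{z_+-\Delta_G}+\frac{P_-}{z_--\Delta_G},\qquad z_\pm=z\mp\beta .
\end{equation}
A detuning scan corresponds to $\mathbf{n}=\hat z$. With RF dressing, every $\mathbf{n}$ is available. In both cases $z_+$ and $z_-$ are independent variables.

We mark a second lattice by primes. Suppose that $\mu_m=\mu_m'$ for $m\le m_0$ on the measured region, and therefore as polynomials. Suppose also that all terms $\mu_m^{(i)}$ with $i<j$ agree for the two lattices. Terms with $i>j$ have degree below $m-j$, so comparing the parts of degree $m-j$ gives
\begin{equation}
F_j-F_j'=O(z^{-m_0-2}).
\label{eqPeel}
\end{equation}
The left side is rational in $z$. When $S'=S$, the degree of its denominator is bounded in terms of $S$ and $j$. If $m_0$ is at least this bound, Eq.~(\ref{eqPeel}) forces $F_j=F_j'$ for all $z_\pm$ and $k$.

\subsection{Reconstructing the Fourier coefficients}

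Since $\mu_1=V_0+\Bs$, we have $V_0'=V_0$, and the terms with $j=0$ agree. There are no loops of length one. For $j=2$,
\begin{equation}
D_0^{-1}F_2D_0^{-1}=\sum_{K\in S}\sum_{s=\pm}\frac{V_K^\dagger P_sV_K}{z-\Delta_K-s\beta}.
\label{eqTwo}
\end{equation}
This defines a positive matrix-valued measure $\rho$ on the $2M$ points $\Delta_K+s\beta$. With $m_0=4M+2$, Eq.~(\ref{eqPeel}) shows that $\rho$ and $\rho'$ have equal moments through order $4M$.

Choose $k$ and $\beta$ so that the points $\Delta_K+s\beta$ with $K\in S\cup S'$ are distinct. Let $f$ be the real monic polynomial of degree $2M$ that vanishes at the points of $\rho$. Then $\int f^2d\rho'=\int f^2d\rho=0$, so by positivity $\rho'$ is supported on the same points. The lower moments fix the weights. Hence $S'=S$ and
\begin{equation}
V_K'^\dagger P_sV_K'=V_K^\dagger P_sV_K\qquad(K\in S,\ s=\pm).
\label{eqRows}
\end{equation}

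For $\mathbf{n}=\hat z$, this says that each row of $V_K'$ equals the corresponding row of $V_K$ up to a phase. The equation for $-K$ says the same of the columns. If all entries of $V_K$ are nonzero, the row and column phases must all coincide. With RF dressing no such condition is needed. The $P_s$ for three orthogonal axes span all $2\times2$ matrices, so Eq.~(\ref{eqRows}) gives every product of an entry of $V_K$ with the conjugate of an entry. In either case
\begin{equation}
V_K'=\chi_KV_K,\qquad|\chi_K|=1,\qquad\chi_{-K}=\bar\chi_K .
\label{eqChi}
\end{equation}

We call $\prod_i\chi_{K_i}$ the phase of a walk. Choose one vector from each pair $\pm K$, and let $\mathcal{R}\subset\mathbb{Z}^{M/2}$ be the group of integer relations among these vectors. The phases of loops define a homomorphism from $\mathcal{R}$ to $U(1)$. If it is trivial, $\chi$ extends to a character of $\Gamma$. Such a character is $e^{iG\cdot a}$ when $\Gamma$ is discrete, and a limit of such functions otherwise. The two lattices are then translates.

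As a subgroup of $\mathbb{Z}^{M/2}$, $\mathcal{R}$ is generated by loops of length at most some $L$ that depends only on $S$. It remains to show that these loops have phase $1$.

\subsection{Resonant amplitudes}

From now on we fix $k$ so that the $\Delta_G$, $G\in\Gamma$, are all distinct. This excludes only countably many hyperplanes. Let $\ell(G)$ be the least number of steps from $0$ to $G$. Let $S_G$ be the set of steps that occur in shortest walks to $G$. Steps may be reordered, so $K\in S_G$ exactly when $\ell(G-K)=\ell(G)-1$.

Define spinors that are rational in a variable $\zeta$ by $c_0=\kt{+}$ and
\begin{equation}
c_G(\zeta)=\left(\frac{P_-}{\zeta-\Delta_G}-\frac{P_+}{\Delta_G}\right)\sum_{K\in S_G}V_K\,c_{G-K}(\zeta).
\label{eqRec}
\end{equation}
Thus $c_G$ is a sum over the shortest walks to $G$. Its poles are real and lie at the values $\Delta_E$, where $E\ne0$ is a site on such a walk. Define $\tilde c_G$ in the same way with $+$ and $-$ interchanged.

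Let $\ell(G)=\ell\ge1$. A loop of length $2\ell$ contributes to the pole of $F_{2\ell}$ at $z_+=-\Delta_G$ only if it visits the site $-G$. It then visits it once, and both of its halves are shortest walks. Put $\zeta=z_-+\Delta_G$. At the pole, the propagator at site $E-G$ is the bracket in Eq.~(\ref{eqRec}) with $E$ in place of $G$. The returning half therefore sums to $c_G\br{+}$, and for real $\zeta$ the outgoing half sums to its adjoint. This gives
\begin{equation}
\Res_{z_+=-\Delta_G}F_{2\ell}=c_G(\zeta)\,c_G(\zeta)^\dagger .
\label{eqEven}
\end{equation}

Next let $\ell(G)=\ell(H)=\ell$ and $K=G-H\in S$. A loop of length $2\ell+1$ that visits both $-G$ and $-H$ consists of a shortest walk to one of them, the step between them, and a shortest walk back. Adding the two orientations,
\begin{gather}
\Res_{z_+=-\Delta_G}\ \Res_{z_-=-\Delta_H}F_{2\ell+1}=T+T^\dagger,\nonumber\\
T=\br{-}V_K\kt{+}\,\tilde c_H(-\Delta_K)\,c_G(\Delta_K)^\dagger .
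\label{eqOdd}
\end{gather}
Both spinors are finite here. A pole of $c_G$ at $\Delta_K$ would require $K$ to lie on a shortest walk to $G$, which would give $\ell(H)=\ell-1$. The same argument applies to $\tilde c_H$.

Finally, link two elements of $S_G$ if they occur in a common shortest walk to $G$. We call the connected components the classes of $G$. Every shortest walk to $G$ uses steps from a single class.

\subsection{Reconstructing the loop phases from a detuning scan}

We impose three conditions on the unprimed lattice, with $\mathbf{n}=\hat z$.

(a) All entries of all $V_K$ are nonzero.

(b) For every pair $G,H$ as in Eq.~(\ref{eqOdd}) with $2\ell+1\le L$, the spinors $c_G(\Delta_K)$ and $\tilde c_H(-\Delta_K)$ are linearly independent.

(c) For every $G$ with $2\ell(G)\le L$ and at least two classes, $c_G$ has a pole at $\Delta_K$ for each $K\in S_G$, and $c_G(\zeta)\ne0$ for all nonreal $\zeta$.

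We show by induction that all loops of length $j\le L$ have phase $1$. This is clear for $j\le2$. Assume it for all lengths below $j$. By Eqs.~(\ref{eqWalk}) and (\ref{eqChi}), the terms $\mu_m^{(i)}$ with $i<j$ then agree. Hence $F_j=F_j'$, provided $m_S$ is at least $4M+2$ and at least the denominator bounds for all $j\le L$.

Take a loop of length $j=2\ell$ or $2\ell+1$. Its middle sites are $G_\ell$ and, for odd $j$, also $G_{\ell+1}$. If a middle site can be reached in fewer than $\ell$ steps, that shortcut splits the loop into two shorter loops, and its phase is $1$. We may thus assume that the middle sites are at distance $\ell$.

For odd $j$, call the middle sites $-G$ and $-H$. Two shortest walks to $G$ form a loop of length $2\ell<j$, so they have the same phase. The same holds for $H$. Consequently $T'=\chi T$, where $\chi$ is the phase of the loop in question. Equation~(\ref{eqOdd}) gives
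\begin{equation}
(\chi-1)T+(\bar\chi-1)T^\dagger=0 .
\label{eqPhase}
\end{equation}
By (a) and (b), $T$ is a nonzero multiple of $uv^\dagger$ with $u$ and $v$ linearly independent. Then $T$ and $T^\dagger$ are linearly independent, and $\chi=1$.

For even $j$, call the middle site $-G$. We must show that all shortest walks to $G$ have the same phase. If two of them share a step, removing it leaves a loop of length $2\ell-2$, so their phases agree. The phase is therefore constant on each class, and we are done if there is only one class.

Otherwise, Eq.~(\ref{eqEven}) gives $c_G'c_G'^\dagger=c_Gc_G^\dagger$ for real $\zeta$. Hence $c_G'=hc_G$ with a rational function $h(\zeta)$ of modulus $1$ on the real axis. Such a function has no pole on that axis or at infinity. It has no nonreal pole either, because there $c_G'$ is finite and $c_G\ne0$ by (c). So $h$ is constant.

The residue of $c_G$ at $\Delta_K$ comes only from walks whose first step is $K$, and it is nonzero by (c). The residue of $c_G'$ differs from it by the phase of the class of $K$. That phase must equal $h$ for every $K\in S_G$. All classes thus have the same phase, which completes the induction.

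\subsection{Size of the exceptional set}

To finish the proof of (I), we show that (a)--(c) hold outside the zero set of a nonzero polynomial. Treat the entries of all $V_K$, $K\in S$, as $4M$ independent complex variables. A nonzero polynomial in them remains nonzero after the substitution $V_{-K}=V_K^\dagger$, since monomials in complex variables and their conjugates are linearly independent. Its zeros among physical lattices then form a closed set of measure zero. There are finitely many conditions, so each may be treated separately. Condition (a) is immediate.

For the others we use the test family $V_K=v_K+w_K\kt{-}\br{+}$. On it, Eq.~(\ref{eqRec}) is solved by $c_G=\gamma_G\kt{+}+\eta_G\kt{-}$, with
\begin{align}
\gamma_G&=\sum_{\{n_K\}}\prod_{K\in S}\frac{(-v_K/\Delta_K)^{n_K}}{n_K!},\\
\eta_G&=\sum_{K\in S_G}\frac{w_K\,\gamma_{G-K}}{\zeta-\Delta_K}.
\label{eqTest}
\end{align}
The first sum runs over integers $n_K\ge0$ with $\sum n_KK=G$ and $\sum n_K=\ell(G)$. To check the solution, note that $\sum n_K\Delta_K=\Delta_G$ implies
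\begin{equation}
\sum_{K\in S_G}v_K\gamma_{G-K}=-\Delta_G\gamma_G ,
\end{equation}
which is the $+$ component of Eq.~(\ref{eqRec}). Applying this identity to each $G-K$ gives
\begin{align}
\sum_{K\in S_G}(v_K\eta_{G-K}+w_K\gamma_{G-K})\hspace{2.4cm}\nonumber\\
=\sum_{K\in S_G}w_K\gamma_{G-K}\left(1-\frac{\Delta_G-\Delta_K}{\zeta-\Delta_K}\right).
\end{align}
The right side equals $(\zeta-\Delta_G)\eta_G$, which is the $-$ component. Each $\gamma_G$ is a nonzero polynomial, because its monomials are distinct.

When all $w_K=0$, the two spinors in (b) are $\gamma_G\kt{+}$ and $\gamma_H\kt{-}$. Their determinant is therefore a nonzero polynomial. A vector $G$ with two classes has $\ell(G)\ge2$, and by Eq.~(\ref{eqTest}) the residue of $c_G$ at $\Delta_K$ is $w_K\gamma_{G-K}\kt{-}$. This residue, too, is not identically zero.

It remains to exclude zeros of $c_G$. Fix any $\zeta$ other than the finitely many $\Delta_E$ that occur in $c_G$. Select two classes of $G$ and set all other coefficients to zero. On the first class choose scalar coefficients whose contribution to $c_G$ is a nonzero multiple $u$ of $\kt{+}$. On the second, use Eq.~(\ref{eqTest}) to choose coefficients whose contribution $v$ has a nonzero $\kt{-}$ component. Scaling these two sets of coefficients by $s$ and $t$ gives
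\begin{equation}
c_G=s^\ell u+t^\ell v ,
\end{equation}
which vanishes only at $s=t=0$.

The two components of $c_G$ are homogeneous polynomials in the $4M$ variables. A nonconstant common factor would be homogeneous, and would have a nontrivial zero on this plane. So there is no such factor, and for each $\zeta$ the solutions of $c_G=0$ have dimension at most $4M-2$. The set of all solutions $(\zeta,\{V_K\})$ then has dimension at most $4M-1$. Its projection onto the coefficients lies in the zero set of a nonzero polynomial. This proves (I).

\subsection{Spin-injection spectrum for the Raman lattice}

The lattice~(\ref{eqRaman}) has $V_0=U$, $V_K=U/4$ for $K=(\pm2,0)$ and $(0,\pm2)$, and
\begin{equation}
V_K=\frac{\Omega_1K_x\sigma_x+\Omega_2K_y\sigma_y}{4i},\qquad K=(\pm1,\pm1).
\end{equation}
For $\mathbf{B}$ along $\hat z$, reversing $\Omega_1$ complex conjugates the Hamiltonian in the basis $\kt{k+G,\sigma}$. The energies are unchanged, and each spectral projector $\mathcal{P}(k)$ is replaced by its conjugate. The trace $\tr\mathcal{P}[\partial_{k_x}\mathcal{P},\partial_{k_y}\mathcal{P}]$ is purely imaginary, so the Berry curvature changes sign.

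The real operator $(-1)^{G_x}\sigma_z$ commutes with both Hamiltonians. The bands of Ref.~\cite{sun} are defined within one of its eigenspaces, which conjugation preserves. The block $\br{k+G}\mathcal{P}\kt{k}$ is diagonal in spin for even $G_x$ and off-diagonal for odd $G_x$. For $G=0$ it is diagonal and Hermitian, hence real, so $A$ is the same for both lattices.

After injection from the bare state $\sigma$ at momentum $k$, the spinor found at $k+G$ is proportional to $\br{k+G}\mathcal{P}\kt{k,\sigma}$. This is a multiple of a bare spin state, and conjugation changes only its overall phase. No spin rotation can detect that change. Different reservoir momenta add incoherently, which proves (II).

To derive Eq.~(\ref{eqSum}), note that $\mu_5^{(0)}$ does not depend on $k$, and that $\mu_5^{(j)}$ has degree at most two for $j\ge3$. Only the cubic part of $\mu_5^{(2)}$ contributes. It is
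\begin{equation}
\sum_K\sum_{a+b+e=3}(\Bs)^aV_K^\dagger(\Delta_K+\Bs)^bV_K(\Bs)^e .
\end{equation}
We need the coefficient of $k_xk_yB_x$. The scalar harmonics give no term in $k_xk_y$. For the four others, $\Delta_K^2$ contains $8K_xK_yk_xk_y$. The terms with $b=2$ cancel in the sum over $K$, since $V_K^\dagger V_K=(\Omega_1^2+\Omega_2^2)/16$ for all four. The term with $b=3$ contains $3\Delta_K^2B_xV_K^\dagger\sigma_xV_K$, where
\begin{equation}
V_K^\dagger\sigma_xV_K=\frac{\Omega_1^2-\Omega_2^2}{16}\,\sigma_x+\frac{\Omega_1\Omega_2}{8}K_xK_y\,\sigma_y .
\end{equation}
Summing over the four wavevectors gives $12\,\Omega_1\Omega_2\,\sigma_y$.

\subsection{Reconstructing the loop phases for the RF-dressed system}

With RF dressing, Eq.~(\ref{eqChi}) holds for every lattice, and the terms $\mu_m^{(2)}$ agree. The function $D_0^{-1}(F_3-F_3')D_0^{-1}$ has the common denominator $\prod_{K,s}(z-\Delta_K-s\beta)$, of degree $2M$. By Eq.~(\ref{eqPeel}) it is $O(z^{-4M-2})$, so it vanishes. Thus $F_3=F_3'$ for every axis $\mathbf{n}$.

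Consider a triangle with coefficients $V_1,V_2,V_3$ and phase $\chi$. Apply Eq.~(\ref{eqOdd}) with $K=K_1$, $G=-K_2$ and $H=K_3$. This gives
\begin{equation}
T=\br{-}V_1\kt{+}\;D_0V_3\kt{-}\br{+}V_2D_0 ,
\end{equation}
where $D_0$ is Hermitian and invertible at the double pole. Equation~(\ref{eqPhase}) then forces $\chi=1$ if
\begin{equation}
\br{-}V_1\kt{+}\,\det\!\left(V_2^\dagger\kt{+},\,V_3\kt{-}\right)\ne0
\label{eqBright}
\end{equation}
for some axis and some labeling of the three sides.

Suppose that Eq.~(\ref{eqBright}) always fails. Write $\kt{+}=\xi$ and $\kt{-}=i\sigma_y\bar\xi$. Both factors are homogeneous polynomials in $\xi$ and $\bar\xi$, so for each labeling one of them vanishes identically. The first does so only if $V_1$ is scalar. The second is a sesquilinear form evaluated on the diagonal, so it does so only if the whole form vanishes. This means that $V_2^\dagger$ and $V_3$ have the same one-dimensional range.

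If the three coefficients are not all scalar, let $V_1$ be nonscalar. Using both labelings of the other two sides, we find that $V_3\propto V_2^\dagger$ has rank one. Then $V_2$ and $V_3$ are nonscalar, and the same argument gives $V_3\propto V_1^\dagger$ and $V_2\propto V_1^\dagger$. Hence $V_2\propto V_3\propto V_2^\dagger$, and all three are multiples of one rank-one orthogonal projector. In either case the triangle is dark. Every bright triangle therefore has phase $1$, which proves the uniqueness statement in (III).

The Raman/RF lattice has $S=\{\pm Q\}$ and no nontrivial relations. In Eq.~(\ref{eqRaman}), two triangles express $(2,0)$ and $(0,2)$ through the independent vectors $(1,\pm1)$, so they generate $\mathcal{R}$. In the square flux lattice, $V\propto\cos x\,\sigma_x+\cos y\,\sigma_y+\sin x\sin y\,\sigma_z$, two triangles likewise express $(1,\pm1)$ through $(1,0)$ and $(0,1)$. Each of these triangles contains a nonzero traceless coefficient and is therefore bright.

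For the sharpness statement, let $V_K=v_K\Pi$ for all $K\in S$, with $\Pi$ an orthogonal projector. For large $\operatorname{Im}z$, the resolvent $\br{k}(z+k^2-\mathcal{H})^{-1}\kt{k}$ is a convergent sum over loops with propagators $(z-\Lambda_G)^{-1}$. If $\Pi$ is the identity, these propagators commute. If $\Pi$ has rank one, each interior propagator reduces to a number. In both cases reversing a loop only replaces each $v_K$ by $v_{-K}$, which is the effect of spatial inversion. The resolvent, and hence $A$, is therefore invariant under inversion. For one non-collinear triangle, the inverted lattice is a translate exactly when $v_{K_1}v_{K_2}v_{K_3}$ is real.

\subsection{Inversion procedure and error bound}

Let $S$ be known. Choose finitely many settings $(k,\mathbf{B})$ whose values determine any polynomial of degree at most $4M+2$. Interpolation then gives the polynomials $\mu_m$ linearly in the data, and $\mu_1$ gives $V_0$. The reconstruction has three further steps.

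First, subtract $\mu_m^{(0)}$ and extract the parts of degree $m-2$. By Eq.~(\ref{eqTwo}), Vandermonde systems for three axes give the positive rank-one $4\times4$ matrix of products of the entries of $V_K$ with their conjugates. Its leading eigenvalue and eigenvector yield a matrix $W_K$ equal to $V_K$ up to a phase. We fix that phase by making a chosen nonzero entry positive, and set $W_{-K}=W_K^\dagger$.

Second, compute $\mu_m^{(2)}$ from the $W_K$, subtract it, and extract the parts of degree $m-3$. We showed above that these coefficients determine $F_3$ within a finite-dimensional linear space. Each double residue is therefore a fixed linear function of them. For each bright triangle, choose an axis and labeling that satisfy Eq.~(\ref{eqBright}). The residue equals $\chi T+\bar\chi T^\dagger$, with $T$ computed from the $W_K$. Solve for $\chi$ by least squares and normalize it to modulus $1$.

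Third, note that $\mathbb{Z}^{M/2}/\mathcal{R}\cong\Gamma$ is free, so a basis of $\mathcal{R}$ extends to a basis of $\mathbb{Z}^{M/2}$. Each basis element of $\mathcal{R}$ is a sum of bright triangles. Assign it the corresponding product of measured phases, and assign $1$ to the remaining basis elements. This defines phases $\chi_K$, and the output is $\hat V_K=\chi_KW_K$.

For exact data, the output is a translate of the true lattice. Each step is smooth near the exact data: the leading eigenvalues are simple, the chosen entries are nonzero, $T$ and $T^\dagger$ are independent, and $|\chi|=1$. The procedure is thus locally Lipschitz. For small $\epsilon$ it gives $\sup_r\|\hat V(r)-V(r)\|\le c\epsilon$ for a suitable translate $V$, which completes the proof of (III).

Along the straight path from $\hat V$ to $V$, each band energy moves by at most $c\epsilon$. A direct gap larger than $2c\epsilon$ therefore stays open, and the Chern number of the bands that it isolates does not change. Finally, a normalized line shape with moments $\lambda_i$ replaces $\mu_m$ by $\sum_{i\le m}\binom{m}{i}\lambda_{m-i}\mu_i$. This map is triangular with unit diagonal, and inverting it changes only the constant $c$.

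\end{document}
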